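\documentclass[12pt,a4paper]{scrartcl}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
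\newcommand{\Om}{\Omega}
\newcommand{\LR}[1]{\mathrm L^{#1}}
\newcommand{\HS}[1]{\mathrm H^{#1}}
\newcommand{\WS}[1]{\mathrm W^{#1}}
\newcommand{\CR}[1]{\mathrm C^{#1}}
\newcommand{\Hs}{\mathrm H^1_{0,\sigma}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Steady flows of viscoelastoplastic fluids\\ without stress diffusion:\\ existence for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady flows of incompressible rate-type fluids with an objective stress
rate and no stress diffusion, driven by an arbitrary force and an arbitrary
tangential boundary velocity. In two dimensions we prove existence of weak solutions
for a class of analytic constitutive laws. It contains the Leonov model, that is, the
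Giesekus model with mobility $1/2$, at all Weissenberg and Reynolds numbers. It also
contains Zaremba--Jaumann models with a stress threshold whose flow curve is not
monotone. The proof reduces the stress equation to periodic problems on the
streamlines and chooses among their solutions by a continuous selection theorem.
For nonsmooth yield-stress potentials we obtain existence in two and three
dimensions under one inequality between the material constants.
\end{abstract}

\section{Introduction}

This article is concerned with steady flows of a fluid whose extra stress is
transported by the flow and does not diffuse. In a bounded domain $\Om\subset\R^d$,
$d\in\{2,3\}$, we study the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\rho\,V\cdot\nabla V-\Div\big(\eta S+2\mu D(V)-PI\big)&=F&&\text{in }\Om,\\
\Div V&=0&&\text{in }\Om,\\
V\cdot\nabla S+SW(V)-W(V)S+\partial\fP(S)&\ni m(S)D(V)&&\text{in }\Om.
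\end{aligned}\right.
\end{equation}
The unknowns are the velocity $V$, the pressure $P$ and the symmetric, trace-free
extra stress $S$. The tensors $D(V)$ and $W(V)$ are the symmetric and the
antisymmetric part of $\nabla V$, so that the first three terms of the last line
form the Zaremba--Jaumann rate of a time-independent stress. The constants satisfy
$\rho\ge0$ and $\mu,\eta>0$. The function $\fP$ is a convex dissipation potential,
and $m>0$ is an elastic modulus. The boundary condition is
\begin{equation}\label{bc}
V=g\quad\text{on }\partial\Om,\qquad\text{where } g\cdot\mathrm n=0 .
\end{equation}
Since there is no inflow, no boundary condition is imposed on $S$.

For constant $m$, system \eqref{sys} is the stationary version of the
viscoelastoplastic model of Eiter, Hopf and Mielke \cite{EHM}, with their stress
diffusion $-\gamma\Delta S$ removed. The geodynamical models that motivate
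\cite{EHM} have no such term \cite{MDM,GY}, and their main example of a potential is
\begin{equation}\label{yield}
\fP(S)=\tfrac a2|S|^2\quad\text{for }|S|\le\sigma,\qquad
\fP(S)=\infty\quad\text{for }|S|>\sigma,
\end{equation}
with a yield stress $\sigma>0$. We allow $m$ to depend on $|S|$ because \eqref{sys}
then also contains the planar case of a standard model for polymeric liquids with
the upper convected derivative, due to Leonov \cite{Leo} and Giesekus \cite{Gie}.

For the evolution problem there is a substantial large-data theory. Lions and
Masmoudi \cite{LM} constructed global weak solutions for the Zaremba--Jaumann rate
with linear relaxation, and models of Giesekus type were treated in \cite{Mas,BLLM}.
For nonsmooth potentials, \cite{EHM} gives Leray--Hopf solutions when $\gamma>0$,
and \cite{EHL} gives energy-variational solutions when $\gamma=0$; see also
\cite{Eit}. The stationary problem is much less understood. Renardy \cite{Ren}
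proved existence of slow steady flows, and steady flows with stress diffusion were
studied in \cite{CM}; see \cite{FGO,RT} for surveys. As far as we know, all previous
existence results for steady flows in general domains, with an objective rate and
without stress diffusion, are perturbative: they require small data, a small
relaxation time, or closeness to a known flow. What has been missing is a
counterpart of Leray's existence theorem for the stationary Navier--Stokes equations.

The difficulty is not the a priori bound. For $g=0$, smooth solutions satisfy
\[
\int_\Om\mu|\nabla V|^2+\frac{\eta}{m(S)}\,\partial\fP(S):S\dd x=\int_\Om F\cdot V\dd x .
\]
The difficulty is compactness. The results of \cite{LM,Mas,BLLM} show that
oscillations of $S$ cannot appear unless they are present initially, and a steady
flow has no initial time. Steady oscillations do occur, in the form of shear bands
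\cite{MNP}, and their weak limits are not solutions; see Section~\ref{ss:model}.
One therefore cannot expect an arbitrary approximation scheme to converge to a
solution.

\paragraph{Brief description of the main results}
Our main result, Theorem~\ref{thm:main}, gives weak solutions of
\eqref{sys}--\eqref{bc} in two dimensions for all forces and all tangential boundary
velocities. The functions $\fP$ and $m$ are required to be real-analytic and to
satisfy one structural inequality. For the Leonov--Giesekus model this inequality
always holds, so steady planar flows exist for all values of all parameters
(Corollary~\ref{cor:leonov}). It also holds, for every $\mu>0$, for analytic barrier
versions of \eqref{yield}, including some that exhibit shear banding. The proof does
not rule out oscillations. It fixes one admissible arrangement of shear bands in
advance, as a continuous function of quantities that are compact.
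Theorem~\ref{thm:nonsmooth} treats nonsmooth potentials such as \eqref{yield} in two
and three dimensions. There the data are again arbitrary, but the material constants
have to satisfy $\eta\sigma^2<4a\mu m$.

\paragraph{Outline}
Section~\ref{sec:not} fixes the notation. Section~\ref{sec:main} contains the
statements, the strategy of the proof and the examples. Analytic potentials are
treated in Section~\ref{sec:analytic} and nonsmooth potentials in
Section~\ref{sec:nonsmooth}.

\section{Notations}\label{sec:not}

\paragraph{General notations}
We write $(a\otimes b)_{jk}=a_jb_k$, $(\nabla v)_{jk}=\partial_kv_j$,
$A:B=\sum A_{jk}B_{jk}$, $|A|^2=A:A$ and $[A,B]=AB-BA$. The space of symmetric
trace-free matrices is $\R^{d\times d}_\delta$. For a trace-free matrix $L$ with
symmetric part $L^{\rm s}$ and antisymmetric part $L^{\rm a}$ we set
\[
\cJ(L,S)\coloneqq[L^{\rm a},S]+m(S)L^{\rm s},\qquad\text{so that}\qquad
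S:\cJ(L,S)=m(S)\,S:L .
\]
The last line of \eqref{sys} then reads $V\cdot\nabla S+\partial\fP(S)\ni\cJ(\nabla V,S)$.
For $b\in\R^2$ let $b^\perp=(-b_2,b_1)$. We put $\T=\R/\mathbb Z$, and $\cH^1$
denotes the length measure. The divergence with respect to the variable
$S\in\R^{2\times2}_\delta\cong\R^2$ is written $\Div_S$.

\paragraph{Function spaces}
The domain $\Om$ is bounded and has a smooth boundary. It need not be simply
connected. The norm of $\LR p(\Om)$ is $\norm{\cdot}_p$, and $\Hs$ is the space of
solenoidal fields in $\HS1_0(\Om)^d$. Let $\cQ$ be the orthogonal projection of
$\LR2(\Om)^{d\times d}$ onto $\{\nabla\Phi\mid\Phi\in\Hs\}$. By the regularity theory
for the Stokes problem, $\cQ$ is bounded on $\LR p$ for $2\le p<\infty$; see
\cite[Section IV.6]{Gal}.

\paragraph{Data}
Throughout we assume
\begin{equation}\label{data}
F=\Div F_1,\quad F_1\in\LR4(\Om)^{d\times d},\qquad
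g\in\CR\infty(\partial\Om)^d,\quad g\cdot\mathrm n=0 .
\end{equation}
By the Leray--Hopf construction \cite[Section IX.4]{Gal} we can fix a solenoidal
field $w\in\CR\infty(\overline\Om)^d$ with $w=g$ on $\partial\Om$ and
\begin{equation}\label{hopf}
\rho\Big|\int_\Om w\otimes y:\nabla z\dd x\Big|\le\frac\mu2\norm{\nabla y}_2\norm{\nabla z}_2
\qquad\text{for all }y,z\in\HS1_0(\Om)^d .
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Solution concept}

In all our results $m$ is Lipschitz continuous, so that $\cJ(\nabla V,S)$ is
integrable whenever $\nabla V$ and $S$ are square integrable. The inclusion in
\eqref{sys} is required to hold almost everywhere.

\begin{defn}[Weak solution]\label{def:weak}
A pair $(V,S)$ with $V-w\in\Hs$ and $S\in\LR2(\Om;\R^{d\times d}_\delta)$ is a
\emph{weak solution to \eqref{sys}--\eqref{bc}} if there is
$\Pi\in\LR1(\Om;\R^{d\times d}_\delta)$ with $\Pi\in\partial\fP(S)$ a.e.\ such that
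\begin{align}
\int_\Om\big(\mu\nabla V+\eta S-\rho V\otimes V+F_1\big):\nabla\Phi\dd x&=0,\label{weakV}\\
\int_\Om -S:(V\cdot\nabla\Psi)+\big(\Pi-\cJ(\nabla V,S)\big):\Psi\dd x&=0\label{weakS}
\end{align}
for all $\Phi\in\Hs$ and $\Psi\in\CR1(\overline\Om;\R^{d\times d}_\delta)$.
\end{defn}

The solutions constructed below also satisfy
\begin{equation}\label{energy}
\int_\Om\frac{\Pi:S}{m(S)}\dd x=\int_\Om S:D(V)\dd x .
\end{equation}
Together with \eqref{weakV} for $\Phi=V-w$, this is the energy balance, as an equality.

\subsection{Main results}

\begin{asm}\label{asm}
Let $d=2$, $\sigma\in(0,\infty]$ and $\B\coloneqq\{S\in\R^{2\times2}_\delta\mid|S|<\sigma\}$.
The functions $\fP$ and $m$ are real-analytic on $\B$ and depend only on $|S|$.
The potential $\fP$ is convex, $\fP(0)=0$, $\fP(S)\to\infty$ as $|S|\to\sigma$, and
$\fP=\infty$ outside $\B$. The function $m$ is Lipschitz continuous and $\inf m>0$.
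There is $c_0>0$ such that for all $S\in\B$
\begin{gather}
\cD(S)\coloneqq\frac{\partial\fP(S):S}{m(S)}\ge c_0|S|^2,\label{coercive}\\
\mu\,m(S)\Div_S\Big(\frac{\partial\fP}{m}\Big)(S)>
\eta\max\Big\{0,\ \frac{|S|}{\sqrt2}-\frac{m(S)}2\Big\}.\label{area}
\end{gather}
\end{asm}

If $m(S)\ge\sqrt2\,|S|$ on $\B$, then \eqref{area} does not involve $\mu$ or $\eta$.
It merely says that the dissipation $\cD$ has a positive derivative with respect
to $|S|^2$.

\begin{thm}[Steady planar flows]\label{thm:main}
Let Assumption~\ref{asm} hold. For all data as in \eqref{data}, problem
\eqref{sys}--\eqref{bc} has a weak solution $(V,S)$. It satisfies \eqref{energy},
and $V\in\WS{1,r}(\Om)$, $S\in\LR r(\Om)$ for some $r>2$.
\end{thm}

\begin{cor}[Leonov--Giesekus model]\label{cor:leonov}
Let $d=2$, $\rho\ge0$ and $\mu,\eta,\lambda>0$. For all data as in \eqref{data} there
are $r>2$, a solenoidal field $V\in\WS{1,r}(\Om)$ with $V=g$ on $\partial\Om$, and a
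symmetric positive definite field $B\in\LR r(\Om)$ with $\det B=1$, such that
\begin{equation}\label{leonov}
\begin{aligned}
\rho\,V\cdot\nabla V-\mu\Delta V+\nabla P&=\eta\Div B+F,\\
V\cdot\nabla B-(\nabla V)B-B(\nabla V)^\top+\frac1{2\lambda}\big(B^2-I\big)&=0
\end{aligned}
\end{equation}
in the sense of distributions, for some pressure $P$.
\end{cor}

The relaxation time $\lambda$, and hence the Weissenberg number, is unrestricted.
For nonsmooth potentials we have the following result.

\begin{thm}[Nonsmooth potentials]\label{thm:nonsmooth}
Let $d\in\{2,3\}$ and let $m>0$ be constant. Let $K\subset\R^{d\times d}_\delta$ be
closed and convex with $0\in K\subset\{|S|\le\sigma\}$, $\sigma<\infty$. Let
$\fP=\fP_0$ on $K$ and $\fP=\infty$ elsewhere, where
$\fP_0\colon\R^{d\times d}_\delta\to[0,\infty)$ satisfies $\fP_0(0)=0$ and
$\fP_0-\frac a2|\cdot|^2$ is convex. Assume that
\begin{equation}\label{threshold}
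\eta\sigma^2<4a\mu m .
\end{equation}
Then for all data as in \eqref{data}, problem \eqref{sys}--\eqref{bc} has a weak
solution. It satisfies \eqref{energy}, and $\Pi\in\LR2(\Om)$.
\end{thm}

\begin{rem}[Scope]
Theorem~\ref{thm:main} is two-dimensional in an essential way. It does not cover the
Oldroyd-B model. Nor does it cover the linear corotational model of \cite{LM}, for
which \eqref{area} fails at large stresses. We do not know whether
\eqref{threshold} can be dropped for the potential \eqref{yield}.
\end{rem}

\subsection{Strategy of the proof}

\paragraph{A compact quantity}
The stress is differentiable along streamlines, so it can oscillate only across
them. Let $\tau=V/|V|$. In the plane, an oscillation across streamlines changes
$\nabla V$ by a multiple of $\tau\otimes\tau^\perp$, while the momentum equation
keeps the total shear stress from oscillating. As a result, the field
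\[
A=\nabla V+\frac\eta\mu\,(\tau\cdot S\tau^\perp)\,\tau\otimes\tau^\perp
\]
is compact where $V\ne0$, although $\nabla V$ and $S$ need not be
(Lemma~\ref{lem:compact}). It plays a role similar to that of the effective viscous
flux in compressible flow \cite{Lio}.

\paragraph{Cell problems and selection}
Almost every moving particle lies on a closed streamline. If we express $\nabla V$
by $A$ and $S$, the stress equation on such a streamline becomes a periodic ordinary
differential equation in the plane $\R^{2\times2}_\delta$. It may have several
periodic solutions. By \eqref{area} its period map contracts area, and together with
analyticity this leaves only finitely many (Lemma~\ref{lem:cell}). Those with nonzero
index survive perturbations of $(V,A)$. The choices on different streamlines are
independent of each other. This is the setting of the selection theorem of
Fryszkowski \cite{Fry} and Bressan and Colombo \cite{BC}, a tool from the theory of
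nonconvex differential inclusions. It yields a \emph{continuous} map
$(V,A)\mapsto S$ (Proposition~\ref{prop:select}), and Schauder's theorem becomes
applicable. The set $\{V=0\}$ is handled by a regularization and an energy argument.

\paragraph{Nonsmooth potentials}
Under \eqref{threshold}, dissipation is strong enough to suppress oscillations. Here
we adapt the defect argument of \cite{LM}, with strong convexity in place of
Gronwall's lemma.

\subsection{Some remarks concerning the modeling}\label{ss:model}

\paragraph{The Leonov--Giesekus model}
The Giesekus relaxation term $\lambda^{-1}\big((B-I)+\alpha(B-I)^2\big)$ equals the one
in \eqref{leonov} for $\alpha=1/2$. In two dimensions, the positive definite matrices
with determinant one are
\[
B=S+\tfrac12m(S)I,\qquad S\in\R^{2\times2}_\delta,\qquad m(S)=\sqrt{4+2|S|^2}.
\]
We have $B^2-I=m(S)S+|S|^2I$, and $LB+BL^\top=\cJ(L,S)+(S:L)I$ for trace-free $L$.
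The trace-free part and the trace of the second equation in \eqref{leonov} are therefore
\begin{equation}\label{leonovsplit}
V\cdot\nabla S+\frac{m(S)}{2\lambda}S=\cJ(\nabla V,S),\qquad
V\cdot\nabla\big(m(S)\big)=2S:\nabla V-\frac{|S|^2}\lambda .
\end{equation}
The second equation follows from the first by the chain rule. The first is the stress
equation in \eqref{sys} with $\fP=(m^3-8)/(12\lambda)$. Since
$\partial\fP/m=S/(2\lambda)$ and $m(S)>\sqrt2\,|S|$, Assumption~\ref{asm} holds with
$\sigma=\infty$ for all $\mu,\eta,\lambda>0$.

\paragraph{Constant modulus}
Let $m$ be constant and $a>0$. For every $\beta>0$, the barrier version
\begin{equation}\label{barrier}
\fP(S)=\frac a2|S|^2-\beta\log\Big(1-\frac{|S|^2}{\sigma^2}\Big)
\end{equation}
of \eqref{yield} satisfies Assumption~\ref{asm} for all $\mu,\eta>0$ as soon as
$\sigma\le m/\sqrt2$. This says that the yield stress does not exceed a fixed
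fraction of the elastic modulus, as is the case for rocks. The potential
$\frac a2|S|^2+\frac{a_4}4|S|^4$, which is among the examples in \cite{EHM}, is
admissible if $16a_4\mu m\ge\eta$.

\paragraph{Shear bands}
Consider \eqref{barrier} with $m/2<\sigma\le m/\sqrt2$, and a parallel flow
$V=(u(x_2),0)$ with shear rate $k=u'>0$. Write $\partial\fP(S)=\varrho S$, $s=S_{12}$
and $N=S_{11}$. The stress equation becomes
$\varrho s=k(\frac m2-N)$ and $\varrho N=ks$. Hence
\[
s^2=N\big(\tfrac m2-N\big),\qquad |S|^2=mN,
\]
and $N$ increases from $0$ to $\sigma^2/m$ as $k$ increases from $0$ to $\infty$.
As $s$ decreases for $N>m/4$, the total shear stress $\mu k+\eta s$ is not a monotone
function of $k$ if $\mu$ is small. Any arrangement of layers with two shear rates and
the same total shear stress is then a solution. A nontrivial weak limit of such
arrangements is not a solution, because $(s,N)$ leaves the circle above.
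Theorem~\ref{thm:main} applies to these materials.

\section{Existence for analytic potentials}\label{sec:analytic}

Throughout this section Assumption~\ref{asm} is in force.

\subsection{The cell problem}

For $b\in\R^2$ with $|b|\le1$, a trace-free matrix $A$, $\ve\in[0,1]$ and $S\in\B$ we define
\begin{align*}
M(b,S)&\coloneqq\frac\eta\mu\,(b\cdot Sb^\perp)\,b\otimes b^\perp,\\
Y(b,A,\ve;S)&\coloneqq\cJ\big(A-M(b,S),S\big)-\partial\fP(S)-\ve\,m(S)|S|^2S .
\end{align*}
Then
\begin{equation}\label{SY}
\frac{S:Y}{m(S)}=S:(A-M)-\cD(S)-\ve|S|^4,\qquad S:M=\frac\eta\mu(b\cdot Sb^\perp)^2\ge0 .
\end{equation}
A \emph{cell datum} is a quadruple $(\kappa,b,A,\ve)$, where $\kappa\colon\T\to(0,\infty)$
and $b\colon\T\to\{|b|\le1\}$ are continuous, $A\in\LR2(\T)$ is trace-free, and
$\ve\in[0,1]$. Convergence of cell data means uniform convergence of $\kappa$ and $b$,
convergence of $A$ in $\LR1(\T)$, and convergence of $\ve$. We look for $1$-periodic
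solutions of
\begin{equation}\label{cell}
S'(\theta)=\kappa(\theta)\,Y\big(b(\theta),A(\theta),\ve;S(\theta)\big).
\end{equation}
A periodic solution is called \emph{essential} if $S(0)$ is an isolated fixed point
with nonzero index of the period map $\Theta\colon S(0)\mapsto S(1)$. Period maps with
different base points are conjugate, so this notion does not depend on how the circle
is parametrized.

\begin{lem}\label{lem:cell}
\begin{enumerate}[(a)]
\item For every cell datum, \eqref{cell} has finitely many periodic solutions, and at
least one of them is essential.
\item If a sequence of cell data converges and $S$ is an essential solution for the
limit, then there are essential solutions $S_j$ for the members of the sequence with
$S_j\to S$ uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
\underline{Step 1: The period map.}
We claim that solutions of \eqref{cell} satisfy
\begin{equation}\label{lyap}
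\frac{\mathrm d}{\mathrm d\theta}\Lambda(|S|)\le\kappa\big(f-\omega(|S|)\big),
\end{equation}
where $0\le f\in\LR1(\T)$ and $\Lambda,\omega\colon[0,\sigma)\to[0,\infty)$ are
nondecreasing and tend to $\infty$ at $\sigma$. If $\sigma=\infty$, take
$\Lambda(s)=\int_0^s m^{-1}$, where $m$ is viewed as a function of $|S|$. It is unbounded
because $m$ is Lipschitz continuous. By \eqref{SY} and \eqref{coercive} we may choose
$f=|A|$ and $\omega(s)=c_0s$. If $\sigma<\infty$, take $\Lambda(|S|)=\fP(S)$. Now
$|\cJ(A-M,S)|\le C(1+|A|)$, so
\[
\partial\fP(S):Y\le C(1+|A|^2)-\tfrac12|\partial\fP(S)|^2,
\]
and $|\partial\fP(S)|\ge\fP(S)/\sigma$ by convexity. This proves the claim.

By \eqref{lyap}, every solution starting in $\B$ stays in a compact subset of $\B$ for
$0\le\theta\le1$. Thus $\Theta$ is a diffeomorphism of $\B$ onto an open subset of $\B$.
It is real-analytic: near each compact subset of $\B$, the right-hand side of
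\eqref{cell} extends holomorphically in $S$ with a bound that is integrable in
$\theta$, and the Picard iterates are holomorphic in the initial value.

Choose $R_0<R<\sigma$ with $\omega(R_0)\int\kappa>\int\kappa f$ and
$\Lambda(R)>\Lambda(R_0)+\int\kappa f$. If $|S|>R_0$ on all of $[0,1]$, then
\eqref{lyap} gives $|S(1)|<|S(0)|$. Otherwise it gives $|S(1)|<R$. Hence
$|\Theta(S)|<|S|$ whenever $|S|\ge R$. All fixed points therefore lie in the disc
$\{|S|<R\}$, and $\mathrm{id}-\Theta$ has degree one on this disc.

\underline{Step 2: Contraction of area.}
For fixed $L$, the field $S\mapsto\cJ(L,S)/m(S)=[L^{\rm a},S]/m(S)+L^{\rm s}$ is
divergence-free, because $[L^{\rm a},S]$ generates rotations of $\R^{2\times2}_\delta$
and $m$ is radial. Write $b=|b|\tau$ with $|\tau|=1$. Then
$M=\frac\eta\mu|b|^4(\tau\cdot S\tau^\perp)\,\tau\otimes\tau^\perp$, and
\[
\tau\cdot\cJ(\tau\otimes\tau^\perp,S)\tau^\perp
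=\frac m2+\frac12\big(\tau^\perp\cdot S\tau^\perp-\tau\cdot S\tau\big)
=\frac m2-\tau\cdot S\tau\ge\frac m2-\frac{|S|}{\sqrt2}.
\]
Consequently,
\[
m\Div_S\frac Ym=-\frac\eta\mu|b|^4\Big(\frac m2-\tau\cdot S\tau\Big)
-m\Div_S\frac{\partial\fP}m-4\ve m|S|^2<0
\]
by \eqref{area}. By Liouville's formula, $\Theta$ strictly decreases the measure
$m(S)^{-1}\mathrm dS$ of every nonempty open set with compact closure in $\B$.

\underline{Step 3: Finiteness.}
The fixed point set is compact. It is the zero set of the analytic function
$|\Theta-\mathrm{id}|^2$, which is not identically zero by Step 2. Near each of its
points, such a subset of the plane consists of that point and an even number of arcs
issuing from it. This follows from Puiseux's theorem; see also \cite{Sul}. So the
fixed point set is a finite graph without vertices of degree one. If it were an
infinite set, it would contain an edge, and hence a Jordan curve $\Gamma$. The interior
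$U$ of $\Gamma$ has compact closure in $\B$. Since $\Theta$ is an embedding of $\B$ that
fixes $\Gamma$, we would have $\Theta(U)=U$, contradicting Step 2. Thus there are
finitely many fixed points. Their indices add up to one, which proves (a).

\underline{Step 4: Persistence.}
Let $U$ be a small disc around $S(0)$ whose closure lies in $\B$ and contains no other
fixed point. The field $Y$ is affine in $A$ and locally Lipschitz continuous in $S$. By
Gronwall's lemma, the solutions of the perturbed equations converge to those of the
limit equation, uniformly on $[0,1]$ and uniformly for initial values in $\overline U$.
For large $j$, the degree of $\mathrm{id}-\Theta_j$ on $U$ is therefore nonzero. As
$\Theta_j$ has finitely many fixed points, one of those in $U$ has nonzero index.
Since $U$ is arbitrarily small, (b) follows.
\end{proof}

\subsection{A continuous choice of the stress}

Let $\mathcal V$ be the set of solenoidal fields $v$ with $v=g$ on $\partial\Om$ that
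belong to $\WS{1,r}(\Om)$ for some $r>2$. Since $v\cdot\mathrm n=0$, we have
$v=\nabla^\perp\psi$ with $\psi\in\WS{2,r}(\Om)\subset\CR1(\overline\Om)$. We normalize
$\psi$ to vanish at a fixed point of $\Om$. It is constant on each component of
$\partial\Om$. We call $h\in\R$ \emph{regular} if $h\notin\psi(\partial\Om\cup\{v=0\})$.
By the Morse--Sard theorem for $\WS{2,r}$ functions in the plane \cite{DeP}, the
remaining values form a compact null set. For regular $h$, the level set $\{\psi=h\}$
is a finite, possibly empty, union of closed $\CR1$ curves in $\Om$, the
\emph{streamlines}. We orient them by $v$ and equip them with the travel time
$\mathrm dt=|v|^{-1}\mathrm d\cH^1$. The coarea formula reads
\begin{equation}\label{coarea}
\int_{\{v\ne0\}}f\dd x=\int_\R\oint_{\{\psi=h\}}f\dd t\dd h .
\end{equation}

Every regular value has a compact neighborhood $I$ on which the streamlines are
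parametrized by \emph{tubes}. These are finitely many $\CR1$ embeddings
$\Xi\colon\T\times I\to\Om$ with disjoint images, such that the curves $\Xi(\cdot,h)$
are the oriented components of $\{\psi=h\}$. If $v_j\to v$ uniformly, then for large
$j$ the fields $v_j$ have tubes $\Xi_j$ over the same interval, and $\Xi_j\to\Xi$ in
$\CR1$. To see this, foliate a neighborhood of each streamline by short segments of
the integral curves of a smooth vector field close to $\nabla\psi$, and solve
$\psi=h$, respectively $\psi_j=h$, on each segment by the implicit function theorem.

Let $\cX$ be the set of triples $\pi=(v,A,\ve)$, where $v\in\mathcal V$,
$A\in\LR2(\Om)^{2\times2}$ is trace-free, and $\ve\in[0,1]$. The values of $A$ on
$\{v=0\}$ are disregarded. With the distance
\[
\norm{v-v'}_\infty+\big\lVert|v|A-|v'|A'\big\rVert_1+|\ve-\ve'|,
\]
$\cX$ is a separable metric space. To $v$ and $\ve$ we associate
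\begin{equation}\label{bcdef}
b\coloneqq\frac v{\sqrt{|v|^2+\ve}},\qquad c\coloneqq|b|^2,
\end{equation}
with $b=0$ where $v=0$. For almost every $h$, the field $A$ is square integrable on
$\{\psi=h\}$, by \eqref{coarea}. On each streamline of such a level we consider
\begin{equation}\label{stream}
\frac{\mathrm dS}{\mathrm dt}=Y(b,A,\ve;S).
\end{equation}
In a tube this is \eqref{cell} with the cell datum
\begin{equation}\label{datum}
\Big(\frac{|\partial_\theta\Xi|}{|v\circ\Xi|},\ b\circ\Xi,\ A\circ\Xi,\ \ve\Big)(\cdot,h).
\end{equation}

We shall use the following theorem \cite[Theorem 3]{BC}. \emph{Let $E$ be a separable
Banach space, and consider $\LR1(E)$ over a nonatomic probability space. Let $\cG$ be a
lower semicontinuous multifunction from a separable metric space into $\LR1(E)$ with
nonempty, closed and decomposable values. Then $\cG$ has a continuous selection.}
Here a set is decomposable if with $Z_1$ and $Z_2$ it contains
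$\mathbf 1_JZ_1+(1-\mathbf 1_J)Z_2$ for every measurable set $J$. After multiplication
by a positive weight, the theorem applies to $\LR1(\R;E)$.

\begin{prop}\label{prop:select}
To each $\pi=(v,A,\ve)\in\cX$ one can assign a measurable function
$S[\pi]\colon\Om\to\B$, vanishing on $\{v=0\}$, with the following properties.
\begin{enumerate}[(a)]
\item For almost every $h$, the function $S[\pi]$ is a periodic solution of
\eqref{stream} on each component of $\{\psi=h\}$.
\item If $\pi_j\to\pi$ in $\cX$, then $S[\pi_j]\to S[\pi]$ in measure on $\{v\ne0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
\underline{Step 1: A common space for all streamlines.}
Identify $\R^2\times\R^{2\times2}_\delta$ with $\R^4$ and let $E=\HS{-3}(\R^4)$. The map
that sends $z\in\R^4$ to the Dirac measure $\delta_z\in E$ is bounded and continuous.
For regular $h$ and a continuous function $S$ on $\{\psi=h\}$ we set
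\[
Z_h(S)\coloneqq\int_{\{\psi=h\}}\delta_{(x,S(x))}\dd\cH^1(x)\in E .
\]
This measure determines $S$. Its norm is at most $C\ell(h)$, where $\ell(h)$ is the
length of the level set, and $\int_\R\ell\dd h=\norm v_1$. For almost every $h$, let
$G(\pi,h)$ be the set of all $Z_h(S)$ such that $S$ is an essential solution of
\eqref{stream} on each component of $\{\psi=h\}$. By Lemma~\ref{lem:cell}\,(a), this
set is finite and nonempty. By Lemma~\ref{lem:cell}\,(b), it depends lower
semicontinuously on the curves $\Xi(\cdot,h)\in\CR1(\T)$ and the cell data
\eqref{datum}. These depend measurably on $h$, and countably many intervals $I$ cover
the regular values. Hence $G(\pi,\cdot)$ is a measurable multifunction. Define
\[
\cG(\pi)\coloneqq\big\{Z\in\LR1(\R;E)\ \big|\ Z(h)\in G(\pi,h)\text{ for a.e. }h\big\}.
\]
This set is closed and decomposable. By measurable selection
\cite[Sections 8.1, 8.2]{AF}, it is nonempty and
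\begin{equation}\label{dist}
\dist\big(Z,\cG(\pi)\big)=\int_\R\dist\big(Z(h),G(\pi,h)\big)\dd h
\qquad\text{for all }Z\in\LR1(\R;E).
\end{equation}

\underline{Step 2: Lower semicontinuity.}
Let $\pi_j\to\pi$ and $Z\in\cG(\pi)$. It suffices to show that
$\dist(Z,\cG(\pi_j))\to0$ along a subsequence. Near the image of a tube $\Xi$ of $v$,
the speed $|v|$ is bounded away from zero. So there $b_j\to b$ uniformly and
$A_j\to A$ in $\LR1$. The embeddings $\Xi_j$ converge to $\Xi$ in $\CR1$, and their
Jacobians are bounded away from zero. Approximating $A$ in $\LR1$ by continuous
functions, we find
\[
A_j\circ\Xi_j\to A\circ\Xi\qquad\text{in }\LR1(\T\times I).
\]
Along a diagonal subsequence, the cell data \eqref{datum} therefore converge for almost
every $h$. By Lemma~\ref{lem:cell}\,(b), $\dist(Z(h),G(\pi_j,h))\to0$ for almost every
$h$. These distances are bounded by $C(\ell+\ell_j)$. Moreover $\ell_j\to\ell$ in
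$\LR1(\R)$, since $\ell_j\to\ell$ a.e.\ and $\int\ell_j\to\int\ell$. By \eqref{dist} and
dominated convergence, $\dist(Z,\cG(\pi_j))\to0$.

\underline{Step 3: Conclusion.}
Let $\pi\mapsto Z[\pi]$ be a continuous selection of $\cG$. On almost every level set,
define $S[\pi]$ by $Z[\pi](h)=Z_h(S[\pi])$, and set $S[\pi]=0$ elsewhere. This function
is measurable, because $S[\pi](x)$ is the limit of the means of the second variable
with respect to the measure $Z[\pi](\psi(x))$ over shrinking neighborhoods of $x$.
Property (a) holds by construction. For $\varphi\in\CR\infty_0(\R^4)$, \eqref{coarea} gives
\[
\int_\R\langle Z[\pi](h),\varphi\rangle\dd h=\int_\Om|v|\,\varphi(x,S[\pi](x))\dd x .
\]
Let $\pi_j\to\pi$. Since $v_j\to v$ uniformly, we conclude that
\[
\int_\Om|v|\,\varphi(x,S[\pi_j])\dd x\to\int_\Om|v|\,\varphi(x,S[\pi])\dd x,
\]
and by density this holds for all continuous $\varphi$ with compact support. By Lusin's
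theorem there is a continuous function $\tilde S$ on $\overline\Om$ that equals $S[\pi]$
outside a set of arbitrarily small measure. Choosing
$\varphi(x,S)=\max\{0,1-|S-\tilde S(x)|/\alpha\}$ on $\overline\Om$ with small $\alpha>0$,
we obtain (b).
\end{proof}

The map $S[\cdot]$ is fixed from now on. It is important that one and the same map
serves for all $\ve\in[0,1]$.

\begin{lem}\label{lem:est}
Let $\pi=(v,A,\ve)\in\cX$ and $S=S[\pi]$. Write $Y=Y(b,A,\ve;S)$ on $\{v\neq0\}$ and
$Y=0$ on $\{v=0\}$.
\begin{enumerate}[(a)]
\item We have $\ve\norm S_6^3\le\norm A_2$. If $A\in\LR p$ with $2\le p<\infty$, then
$c_0\norm S_p\le\norm A_p$ and
\begin{equation}\label{weighted}
\int_\Om|S|^{p-2}\big(\cD(S)+\ve|S|^4\big)\dd x=\int_\Om|S|^{p-2}S:\big(A-M(b,S)\big)\dd x .
\end{equation}
\item We have $\norm{\partial\fP(S)}_1+\norm Y_1\le C(1+\norm A_2)^2$ with $C$
independent of $\pi$, and
\begin{equation}\label{transport}
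\int_\Om S:(v\cdot\nabla\Psi)+Y:\Psi\dd x=0\qquad
\text{for all }\Psi\in\CR1(\overline\Om;\R^{2\times2}_\delta).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The field $|S|^{p-2}S/m(S)$ is the gradient of a radial function of $S$. Multiplying
\eqref{stream} by it and using \eqref{SY} and periodicity, we obtain \eqref{weighted} on
almost every streamline, with $\oint\mathrm dt$ in place of $\int\mathrm dx$. Since
$S:M\ge0$, H\"older's inequality on the streamline gives
$c_0^p\oint|S|^p\dd t\le\oint|A|^p\dd t$. For $p=4$ the same identity gives
$\ve^2\oint|S|^6\dd t\le\oint|A|^2\dd t$. Integration in $h$ by \eqref{coarea} proves (a).

As $\partial\fP(S)$ is a nonnegative multiple of $S$, we have
\[
\frac{\mathrm d|S|}{\mathrm dt}\le m(S)|A|-|\partial\fP(S)|-\ve\,m(S)|S|^3
\]
almost everywhere on almost every streamline. Hence
\[
\int_\Om|\partial\fP(S)|+\ve\,m(S)|S|^3\dd x\le\int_\Om m(S)|A|\dd x .
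\]
Moreover $m(S)\le C(1+|S|)$ and $|\cJ(A-M,S)|\le C(|A|+|S|)(1+|S|)$. With (a), the bound
in (b) follows. Finally, the integral of $\frac{\mathrm d}{\mathrm dt}(S:\Psi)$ over
almost every streamline vanishes, and \eqref{coarea} yields \eqref{transport}.
\end{proof}

\subsection{Compactness of the corrected velocity gradient}

We use Tartar's compensated compactness theorem with variable coefficients
\cite[Section 1]{Tar}. \emph{Let $U_j\rightharpoonup0$ in $\LR2(O)^N$ and
$\sum_k\partial_k(\mathsf A^kU_j)\to0$ in $\HS{-1}_{\rm loc}(O)$, where the matrices
$\mathsf A^k$ are continuous on the open set $O$. Let $\mathsf L$ be a continuous matrix
field such that $\mathsf L(x)U=0$ whenever $\sum_k\xi_k\mathsf A^k(x)U=0$ for some
$\xi\ne0$. Then $\mathsf LU_j\to0$ in $\LR2_{\rm loc}(O)$.} This is the special case of
the quadratic form $|\mathsf L(x)U|^2$.

\begin{lem}\label{lem:compact}
Let $v_j\to v$ in $\CR0(\overline\Om)$ and $0<\ve_j\to\ve$, and define $b_j,c_j$ by
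\eqref{bcdef}. Let $(S_j)$ be bounded in $\LR r(\Om;\R^{2\times2}_\delta)$ for some $r>2$,
with $\Div(S_j\otimes v_j)$ bounded in $\LR1(\Om)$. Let $(u_j)$ be solenoidal and bounded
in $\HS1(\Om)$, and assume that
\[
\cQ\big(\mu\nabla u_j+\eta c_jS_j+H_j\big)=0,
\]
where $(H_j)$ is precompact in $\LR2(\Om)$. Then a subsequence of
$c_j\nabla u_j+M(b_j,S_j)$ converges in $\LR2_{\rm loc}(O)$, where
$O=\{x\in\Om\mid v(x)\ne0\}$.
\end{lem}

\begin{proof}
There are pressures $p_j$, bounded in $\LR2(\Om)$, with
$\Div(\mu\nabla u_j+\eta c_jS_j+H_j-p_jI)=0$. Pass to a subsequence such that $H_j$
converges strongly and $(\nabla u_j,S_j,p_j)$ converges weakly in $\LR2$. Let
$U_j=(L_j,\Sigma_j,q_j)$ be the difference between the latter triple and its limit.

The sequence $\Div(S_j\otimes v_j)$ is bounded in $\WS{-1,r}$. Being bounded in $\LR1$,
it is precompact in $\WS{-1,s}$ for $1<s<2$. By interpolation it is precompact in
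$\HS{-1}_{\rm loc}$. Since $b_j\to b$ and $c_j\to c$ locally uniformly in $O$, we have
$\Tr L_j=0$ and
\[
\operatorname{curl}L_j=0,\qquad\Div(\mu L_j+\eta c\Sigma_j-q_jI)\to0,\qquad
\Div(\Sigma_j\otimes v)\to0\qquad\text{in }\HS{-1}_{\rm loc}(O).
\]
For $|\xi|=1$, the corresponding algebraic conditions on $(L,\Sigma,q)$ are
\[
L=z\otimes\xi\ \text{ with }z\cdot\xi=0,\qquad\mu z+\eta c\,\Sigma\xi=q\xi,\qquad(v\cdot\xi)\Sigma=0 .
\]
If $v\cdot\xi\ne0$, they imply $\Sigma=0$ and $L=0$. If $v\cdot\xi=0$, then with
$\tau=v/|v|$ they imply $L=k\,\tau\otimes\tau^\perp$ and
$\mu k+\eta c\,\tau\cdot\Sigma\tau^\perp=0$. Since
$M(b,\Sigma)=\frac\eta\mu c^2(\tau\cdot\Sigma\tau^\perp)\,\tau\otimes\tau^\perp$, in both
cases $cL+M(b,\Sigma)=0$. Tartar's theorem gives $cL_j+M(b,\Sigma_j)\to0$ in
$\LR2_{\rm loc}(O)$, and the assertion follows.
\end{proof}

\subsection{Approximate solutions}

\begin{lem}\label{lem:approx}
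For every $\ve\in(0,1]$ there is $\pi=(v,A,\ve)\in\cX$ with $v\in\WS{1,4}(\Om)$ such that
$S=S[\pi]$ satisfies
\begin{equation}\label{approx}
A=c\nabla v+M(b,S),\qquad\cQ\big(\mu\nabla v+\eta cS-\rho\,v\otimes v+F_1\big)=0 .
\end{equation}
There are $r>2$ and $C>0$, both independent of $\ve$, such that
\begin{equation}\label{uniform}
\norm v_{\WS{1,r}}+\norm S_r+\norm A_r\le C .
\end{equation}
\end{lem}

\begin{proof}
\underline{Step 1: The fixed point map.}
Let $\cC$ be the set of all $(v,A)$ with $v\in\mathcal V$, $\Tr A=0$ and
\[
\norm A_2\le R_1,\qquad\norm{\nabla(v-w)}_2\le R_2,\qquad\norm{\nabla(v-w)}_4\le R_3 .
\]
It is a closed convex subset of $\CR0(\overline\Om)\times\LR1(\Om)$. For $(v,A)\in\cC$ let
$S=S[v,A,\ve]$. Since $\int z\otimes v:\nabla z=0$ for $z\in\Hs$, the Lax--Milgram lemma
gives a unique $u\in w+\Hs$ with
\begin{equation}\label{oseen}
\cQ\big(\mu\nabla u+\eta cS-\rho\,u\otimes v+F_1\big)=0 .
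\end{equation}
We set $\mathcal T(v,A)\coloneqq(u,\ c\nabla u+M(b,S))$.

Lemma~\ref{lem:est} gives $\norm S_6\le(R_1/\ve)^{1/3}$. Testing \eqref{oseen} with
$\nabla(u-w)$ and using \eqref{hopf}, we get
\[
\norm{\nabla(u-w)}_2\le\tfrac12R_2+C_1\big(1+(R_1/\ve)^{1/3}\big).
\]
We put $R_2=2C_1(1+(R_1/\ve)^{1/3})$. Then the second component of $\mathcal T(v,A)$ is
bounded in $\LR2$ by $C(1+(R_1/\ve)^{1/3})$, which is at most $R_1$ if $R_1$ is large.
The norm $\norm{u\otimes v}_4$ is bounded in terms of $R_2$. As $\cQ$ is bounded on
$\LR4$, \eqref{oseen} bounds $\norm{\nabla(u-w)}_4$ in terms of $\ve$, $R_1$ and $R_2$. We
take this bound as $R_3$. Then $\mathcal T$ maps $\cC$ into itself.

\underline{Step 2: Continuity and compactness.}
Let $(v_j,A_j)\to(v,A)$ in $\cC$. By Proposition~\ref{prop:select}\,(b) and the bound in
$\LR6$, we have $S_j\to S$ in $\LR2(\{v\ne0\})$. Because $\ve>0$, $b_j\to b$ uniformly on
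$\Om$, and $b=0$ on $\{v=0\}$. Hence $c_jS_j\to cS$ and $M(b_j,S_j)\to M(b,S)$ in
$\LR2(\Om)$. It follows that $u_j\to u$ in $\HS1$, and also uniformly, by the bound in
$\WS{1,4}$. So $\mathcal T$ is continuous.

Now let $(v_j,A_j)$ be any sequence in $\cC$. Along a subsequence, $v_j$ and $u_j$
converge uniformly, say $v_j\to v$. By Lemma~\ref{lem:est}, the hypotheses of
Lemma~\ref{lem:compact} hold with $H_j=F_1-\rho\,u_j\otimes v_j$. So a subsequence of
$c_j\nabla u_j+M(b_j,S_j)$ converges in $\LR2_{\rm loc}(O)$. On $\{v=0\}$ it tends to zero
in $\LR2$, because $c_j\to0$ uniformly there. Being bounded in $\LR2(\Om)$, it converges
in $\LR1(\Om)$. Thus $\mathcal T(\cC)$ is precompact. Schauder's theorem gives a fixed
point, which satisfies \eqref{approx}. In particular, $A\in\LR4$.

\underline{Step 3: The energy bound.}
From now on the constants are independent of $\ve$. By \eqref{weighted} and \eqref{approx},
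\begin{equation}\label{work}
\int_\Om|S|^{p-2}S:c\nabla v\dd x\ge\int_\Om|S|^{p-2}\cD(S)\dd x\ge c_0\norm S_p^p
\qquad\text{for }2\le p\le4 .
\end{equation}
Testing the second equation in \eqref{approx} with $\nabla z$, where $z=v-w$, we obtain
\begin{equation}\label{energyeps}
\mu\norm{\nabla z}_2^2+\eta\int_\Om\cD(S)\dd x\le
\int_\Om\eta cS:\nabla w+\big(\rho\,v\otimes v-F_1-\mu\nabla w\big):\nabla z\dd x .
\end{equation}
Here $\int v\otimes v:\nabla z=\int w\otimes z:\nabla z+\int w\otimes w:\nabla z$. With
\eqref{hopf} and \eqref{coercive}, this gives $\norm{\nabla z}_2+\norm S_2\le C$. In
particular, $H\coloneqq\mu\nabla w-\rho\,v\otimes v+F_1$ is bounded in $\LR4$.

\underline{Step 4: Higher integrability.}
We argue in the spirit of Meyers \cite{Mey}. Let $\mathcal K$ be the operator
$X\mapsto c\,\cQ(cX)$. On $\LR2$ it is self-adjoint with $0\le\mathcal K\le I$, so
$I-2\mathcal K$ has norm at most one. On $\LR4$, the norm of $I-2\mathcal K$ is bounded
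independently of $\ve$. By the Riesz--Thorin theorem, its norm on $\LR r$ is at most a
number $N_r$ that is independent of $\ve$ and tends to $1$ as $r\searrow2$. Since
$\mu\nabla z=-\cQ(\eta cS+H)$, we have
\[
S+\frac{2\mu}\eta c\nabla z=(I-2\mathcal K)S-\frac2\eta c\,\cQ H .
\]
For $2<r\le4$, the convexity inequality $|X+X'|^r\ge|X|^r+r|X|^{r-2}X:X'$ and
\eqref{work} therefore give
\[
\Big(1+\frac{4\mu c_0}\eta\Big)\norm S_r^r-C\norm S_r^{r-1}
\le\Big\lVert S+\frac{2\mu}\eta c\nabla z\Big\rVert_r^r\le\big(N_r\norm S_r+C\big)^r .
\]
Fix $r>2$ with $N_r^r<1+4\mu c_0/\eta$. Then $\norm S_r\le C$, and the other bounds in
\eqref{uniform} follow from \eqref{approx}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi_j=(v_j,A_j,\ve_j)$ be given by Lemma~\ref{lem:approx} with $\ve_j\to0$, and let
$S_j=S[\pi_j]$. By \eqref{uniform}, along a subsequence,
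\[
v_j\to V\ \text{uniformly},\qquad
\nabla v_j\rightharpoonup\nabla V,\quad A_j\rightharpoonup A,\quad
c_jS_j\rightharpoonup\Sigma\quad\text{in }\LR r(\Om).
\]
Here $V\in\mathcal V$. Let $O=\{x\in\Om\mid V(x)\ne0\}$. Passing to the limit in
\eqref{approx}, we find
\begin{equation}\label{limitV}
\cQ\big(\mu\nabla V+\eta\Sigma-\rho\,V\otimes V+F_1\big)=0 .
\end{equation}

\underline{The stress equation.}
By Lemmas~\ref{lem:est}\,(b) and~\ref{lem:compact}, we may assume $A_j\to A$ in
$\LR2_{\rm loc}(O)$. With the bound in $\LR2(\Om)$, this implies $|v_j|A_j\to|V|A$ in
$\LR1(\Om)$. Hence $\pi_j\to\pi\coloneqq(V,A,0)$ in $\cX$. Let $S\coloneqq S[\pi]$. By
Proposition~\ref{prop:select}\,(b) and \eqref{uniform}, $S_j\to S$ in $\LR2(O)$ and, for a
subsequence, almost everywhere in $O$. Locally uniformly in $O$ we have
$b_j\to b=V/|V|$ and $c_j\to1$. Consequently,
\[
\Sigma=S\qquad\text{and}\qquad A=\nabla V+M(b,S)\qquad\text{a.e.\ in }O .
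\]
On $\Om\setminus O$ we have $S=0$, $\partial\fP(S)=0$ and, almost everywhere, $\nabla V=0$.
So the function $Y$ of Lemma~\ref{lem:est} equals $\cJ(\nabla V,S)-\partial\fP(S)$ almost
everywhere in $\Om$. Thus \eqref{transport} is \eqref{weakS} with
$\Pi=\partial\fP(S)\in\LR1(\Om)$, and \eqref{weighted} with $p=2$ is \eqref{energy}.

\underline{The stagnation set.}
It remains to show that $\Sigma=0$ on $\Om\setminus O$. Let $z=V-w$. The right-hand side
of \eqref{energyeps} converges, and we evaluate its limit by testing \eqref{limitV} with
$\nabla z$. This gives
\[
\limsup_{j\to\infty}\Big(\mu\norm{\nabla(v_j-w)}_2^2+\eta\int_\Om\cD(S_j)\dd x\Big)
\le\mu\norm{\nabla z}_2^2+\eta\int_\Om\Sigma:\nabla V\dd x .
\]
Since $\nabla V=0$ a.e.\ outside $O$, \eqref{energy} shows that
\[
\int_\Om\Sigma:\nabla V\dd x=\int_OS:\nabla V\dd x=\int_O\cD(S)\dd x .
\]
By weak lower semicontinuity of the norm and by Fatou's lemma on $O$, we conclude that
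$\int_{\Om\setminus O}\cD(S_j)\dd x\to0$. By \eqref{coercive}, $S_j\to0$ in
$\LR2(\Om\setminus O)$. Hence $\Sigma=S$ in $\Om$, and \eqref{limitV} is \eqref{weakV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leonov}]
Apply Theorem~\ref{thm:main} with $m$ and $\fP$ as in Section~\ref{ss:model}, and let
$B=S+\frac12m(S)I$. The term $\frac\eta2\nabla m(S)$ is absorbed by the pressure. The
first equation in \eqref{leonovsplit} holds along almost every streamline, so the second
one does too. Its right-hand side is integrable and vanishes on $\{V=0\}$. As in the
proof of \eqref{transport}, it therefore holds in the sense of distributions. The two
equations together are the second equation in \eqref{leonov}.
\end{proof}

\section{Existence for nonsmooth potentials}\label{sec:nonsmooth}

We now work under the hypotheses of Theorem~\ref{thm:nonsmooth}. We first solve the
stress equation for smooth velocities.

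\begin{lem}\label{lem:smoothV}
Let $V\in\CR\infty(\overline\Om)^d$ be solenoidal with $V\cdot\mathrm n=0$. There are a
continuous function $S_V\colon\overline\Om\to K$ and a measurable function
$\Pi\in\partial\fP(S_V)$ that satisfy \eqref{weakS}, \eqref{energy} and
$|\Pi|\le C(1+|\nabla V|)$, with $C$ independent of $V$. The map $V\mapsto S_V$ is
continuous from $\CR2(\overline\Om)$ to $\CR0(\overline\Om)$.
\end{lem}

\begin{proof}
The flow $X_t$ of $V$ preserves $\overline\Om$ and the Lebesgue measure. For
$x\in\overline\Om$ consider the inclusion
\[
S'(t)+\partial\fP(S(t))\ni\cJ\big(\nabla V(X_tx),S(t)\big).
\]
For every initial value in $K$ it has a unique Lipschitz solution forward in time, which
depends continuously on the coefficients \cite[Chapter III]{Bre}. As $\partial\fP$ is
strongly monotone and $[W,X]:X=0$, the distance between two solutions decays at least
like $e^{-at}$. Since $K$ is bounded, there is exactly one solution defined for all
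$t\in\R$. Let $S_V(x)$ be its value at $t=0$. By uniqueness, the solution is
$t\mapsto S_V(X_tx)$. Up to an error of at most $\sigma e^{-aT}$, $S_V(x)$ equals the value
at $t=0$ of the solution that vanishes at $t=-T$. This proves continuity in $x$ and in $V$.

By Fubini's theorem and invariance of the measure, $S_V(X_tx)$ is differentiable at $t=0$
for almost every $x$. Its derivative is $\cJ(\nabla V,S_V)-\Pi$ with
$\Pi\in\partial\fP(S_V)$. Write $\Pi=\Pi_0+N$, where $\Pi_0\in\partial\fP_0(S_V)$ is bounded
and $N$ is normal to $K$ at $S_V$. The derivative of a curve in $K$ is orthogonal to $N$,
so $|N|\le|\cJ(\nabla V,S_V)|+|\Pi_0|$. This gives the bound on $\Pi$. The integrals over
$\Om$ of $(S_V:\Psi)\circ X_t$ and of $|S_V|^2\circ X_t$ are independent of $t$.
Differentiating them yields \eqref{weakS} and \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsmooth}]
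\underline{Step 1: Approximation.}
Let $(E_n)$ be an increasing sequence of finite-dimensional spaces of smooth, compactly
supported, solenoidal fields whose union is dense in $\Hs$. For $z\in E_n$, $V=w+z$,
$S=S_V$ and $\Phi=z$, the left-hand side of \eqref{weakV} is at least
$\frac\mu2\norm{\nabla z}_2^2-C\norm{\nabla z}_2$, by \eqref{hopf} and $|S_V|\le\sigma$.
Brouwer's theorem provides $V_n\in w+E_n$, bounded in $\HS1$, such that $V_n$ and
$S_n=S_{V_n}$ satisfy \eqref{weakV} for all $\Phi\in E_n$. Let $\Pi_n$ be given by
Lemma~\ref{lem:smoothV}. Along a subsequence, $V_n\to V$ in $\LR4$ and
\[
\nabla V_n\rightharpoonup\nabla V,\quad S_n\rightharpoonup S,\quad\Pi_n\rightharpoonup\Pi,\quad
[W(V_n-V),S_n-S]\rightharpoonup R\qquad\text{in }\LR2(\Om).
\]
We may also assume that the limits $\alpha=\lim\norm{S_n-S}_2$ and
$\beta=\lim\norm{\nabla(V_n-V)}_2$ exist. The stress $S$ takes values in $K$, the pair
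$(V,S)$ satisfies \eqref{weakV}, and \eqref{weakS} holds with $\Pi-R$ in place of $\Pi$.

\underline{Step 2: The defects.}
Test the Galerkin equation with $V_n-w$ and the limit equation with $V-w$. Since
$V_n\otimes V_n\to V\otimes V$ in $\LR2$, subtraction gives
\begin{equation}\label{defectV}
\mu\beta^2+\eta\lim_{n\to\infty}\int_\Om(S_n-S):\nabla(V_n-V)\dd x=0 .
\end{equation}
Extend $V$ to a field in $\HS1(\R^d)$, and extend $S$ and $G=\cJ(\nabla V,S)+R-\Pi$ by
zero. Then $\Div(S\otimes V)=G$ and $S\Div V=0$ in $\R^d$. The commutator lemma of DiPerna
and Lions \cite{DL} gives $\Div(|S|^2V)=2G:S$. Hence $\int_\Om G:S\dd x=0$, that is,
\[
\int_\Om\Pi:S\dd x=\int_\Om m\,S:\nabla V+R:S\dd x .
\]
We subtract this from the identity \eqref{energy} for $(V_n,S_n)$ and use \eqref{defectV}
to obtain
\begin{equation}\label{defectS}
\lim_{n\to\infty}\int_\Om\Pi_n:(S_n-S)\dd x+\frac{m\mu}\eta\beta^2=-\int_\Om R:S\dd x .
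\end{equation}
Choose a bounded measurable $\Pi_0\in\partial\fP_0(S)\subset\partial\fP(S)$. Then
$(\Pi_n-\Pi_0):(S_n-S)\ge a|S_n-S|^2$, so the limit in \eqref{defectS} is at least
$a\alpha^2$.

For symmetric matrices $S$ and $X$, diagonalizing $S$ shows that
$|[S,X]|\le\sqrt2\,|S||X|$. Therefore $|[W,X]:S|\le\sqrt2\,|W||S||X|$. Moreover,
$\sqrt2\,\norm{W(z)}_2=\norm{\nabla z}_2$ for $z\in\Hs$. So the right-hand side of
\eqref{defectS} is at most $\sigma\alpha\beta$, and we arrive at
\[
a\alpha^2+\frac{m\mu}\eta\beta^2\le\sigma\alpha\beta .
\]
By \eqref{threshold}, this forces $\alpha=\beta=0$. Thus $S_n\to S$ and
$\nabla V_n\to\nabla V$ in $\LR2$. It follows that $R=0$ and, by maximal monotonicity,
that $\Pi\in\partial\fP(S)$ almost everywhere. Hence $(V,S)$ is a weak solution, and it
satisfies \eqref{energy}.
\end{proof}

\end{document}
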